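\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\p{\partial}
\def\d{\mathrm d}
\def\ls{\lesssim}
\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\Sy{\mathcal S}
\def\ddt{\tfrac{\d}{\d t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[The SOH-NS limit for general data]{Coupled Self-Organized Hydrodynamics and Navier-Stokes models: the sharp limit from the mean-field kinetic model, and ill-posedness of its truncation}
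\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the self-organized hydrodynamics and Navier-Stokes (SOH-NS) system from the mean-field Vicsek-Navier-Stokes model in $\R^3$. The result covers every noise level, the viscous and the inviscid scaling, and all smooth data with nonvanishing current, however far from equilibrium. It holds as long as the macroscopic solution is smooth. After the initial layer is subtracted, the error is of order $\eps$, and this is sharp. Jiang, Luo and Zhang obtained the order $\sqrt\eps$ for prepared data, under the constraint that the kinetic current equals the macroscopic one, and for a model in which the interaction kernel is replaced by its Taylor polynomial. We impose no constraint, and we show that their viscous model has no local Sobolev solution for some data arbitrarily close to equilibrium. The main step in the limit is the linear stability of the polarized Vicsek equilibrium at all wave vectors and all noise levels.
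\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
In the Vicsek model \cite{V}, particles move at constant speed and turn, up to noise, towards the mean direction of their neighbors. Degond and Motsch \cite{DM} formally derived its large-scale description, the self-organized hydrodynamics (SOH). Momentum is not conserved, and they replaced the missing conservation law by the generalized collision invariants (GCI). A larger interaction radius adds a viscosity \cite{DLMP}. Degond, Merino-Aceituno, Vergnet and Yu \cite{DMVY} immersed the particles in a fluid and obtained, again formally, the SOH-NS system.

The closest rigorous works are those of Jiang, Xiong and Zhang \cite{JXZ} for SOH and of Jiang, Luo and Zhang \cite{JLZ} for SOH-NS; we quote their arXiv versions. Both use a Hilbert expansion in the manner of Caflisch \cite{C}. The first has an $L^2$ error of order $\eps$ for data prepared to second order. The second has an $H^s$ error of order $\sqrt\eps$ for data within $O(\sqrt\eps)$ of a local equilibrium. Both require the current of the kinetic solution to coincide with the limiting current. This makes the collision operator linear, but the evolution does not preserve the requirement (Remark \ref{rem:constraint}).

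Without it, one meets the full linearized collision operator. The GCI form the kernel of its adjoint (see \cite{ABCD} for a related model). This operator is not dissipative for the scalar product in which free transport is skew, so even the linear stability of a constant polarized state has to be proved. Wang, Zhang and Zhang \cite{WZZ} treated a similar non-self-adjoint operator for the Doi-Onsager equation, which has no self-propulsion. The stability results we know for inhomogeneous Vicsek-type equations concern variants with a phase transition, below or near the threshold \cite{BF,GH,MSW}. Here we prove stability at every noise level and deduce the unconstrained limit.

\subsection{The SOH-NS model}
Rescaling $t$, $v$ and $\eps$, we set the swimming speed and the angular diffusivity equal to one. The alignment strength is then an arbitrary $\kappa>0$. For $\Omega\in\Sp$ let $M_\Omega$ be the probability density on $\Sp$ proportional to $e^{\kappa\omega\cdot\Omega}$, and let $P_{\Omega^\perp}=I-\Omega\otimes\Omega$. Put
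\[
M=M_{e_3},\qquad z=\omega_3,\qquad \ip uw=\int_{\Sp}u\bar w\,M\,\d\omega,\qquad \A u=-M^{-1}\nabla_\omega\cdot(M\nabla_\omega u).
\]
The operator $\A$ is invertible on functions of mean zero. Set $\chi_0=\psi_0=1$ and
\[
\chi_j=\omega_j/\ip{\omega_j}{\omega_j}^{1/2},\qquad \psi_j=c_*\A^{-1}\chi_j\qquad(j=1,2),
\]
where $c_*>0$ is fixed by $\ip{\chi_j}{\psi_j}=1$. The $\psi_j$ span the GCI at $e_3$.

Let $S(v)$ and $A(v)$ be the symmetric and antisymmetric parts of $\nabla_xv$. Write $j_f=\int\omega f\,\d\omega$ and $Q_f=\int(\omega\otimes\omega-\frac13I)f\,\d\omega$. The SOH-NS system is
\begin{equation}\label{SOH}
\begin{cases}
\p_t\rho+\nabla_x\cdot(\rho(c_1\Omega+v))=0,\qquad|\Omega|=1,\\
\rho(\p_t+(c_2\Omega+v)\cdot\nabla_x)\Omega+\kappa^{-1}P_{\Omega^\perp}\nabla_x\rho
=P_{\Omega^\perp}\big[\gamma\Delta_x(\rho\Omega)+\rho(\tilde\lambda S(v)+A(v))\Omega\big],\\
Re\,(\p_tv+v\cdot\nabla_xv)+\nabla_xp=\Delta_xv-b\nabla_x\cdot Q_{\rho M_\Omega},\qquad\nabla_x\cdot v=0.
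\end{cases}
\end{equation}
Here $Re>0$, $b,\lambda\in\R$ and $k_0\ge0$ are given, and the coefficients are those of \cite{DMVY,JLZ}:
\begin{gather*}
c_1=\ip z1,\qquad c_2=\ip{z\chi_1}{\psi_1},\qquad \gamma=k_0c_*=k_0(2+\kappa c_2),\\
\tilde\lambda=\lambda\big(6c_2/\kappa+2\ip{z^2\chi_1}{\psi_1}-1\big).
\end{gather*}
Our first result removes two assumptions from \cite[Theorem 1.1]{JLZ}: that $\gamma>0$, and that $\Omega$ omits a pole.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $\gamma\ge0$ and $m\ge3$. Let $(\ln\rho^{in},\Omega^{in}-e_3,v^{in})\in H^m(\R^3)$, with $|\Omega^{in}|=1$ and $\nabla_x\cdot v^{in}=0$. Then, for some $T>0$, system \eqref{SOH} has a unique solution with these data such that $(\ln\rho,\Omega-e_3,v)\in C([0,T];H^m)$ and $\nabla_xv,\ \gamma\nabla_x\Omega\in L^2(0,T;H^m)$.
\end{theorem}

\subsection{The hydrodynamic limit from the SOK-NS model}
Let $K$ be a radial probability density on $\R^3$ with finite fourth moment and $\int|y|^2K=6$. For $r\ge0$ let $K_rj(x)=\int K(y)j(x-ry)\,\d y$. Define
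\[
\Omega[j]=\frac j{|j|},\quad \T_Bf=-\kappa\nabla_\omega\cdot(fP_{\omega^\perp}B),\quad
\mathcal L_\Omega=\Delta_\omega+\T_\Omega,\quad \Q_r(f)=\mathcal L_{\Omega[K_rj_f]}f,
\]
and $\mathcal F_v=P_{\omega^\perp}(\lambda S(v)+A(v))\omega$. The mean-field self-organized kinetic and Navier-Stokes (SOK-NS) system of \cite{DMVY} is
\begin{equation}\label{SOK}
\begin{cases}
\p_tf+(v+\omega)\cdot\nabla_xf+\nabla_\omega\cdot(\mathcal F_vf)=\eps^{-1}\Q_r(f),\\
Re\,(\p_tv+v\cdot\nabla_xv)+\nabla_xp=\Delta_xv-b\nabla_x\cdot Q_f,\qquad\nabla_x\cdot v=0.
\end{cases}
\end{equation}
We assume that the interaction radius $r=r(\eps)$ satisfies
\begin{equation}\label{radius}
r^2=k_0\eps+O(\eps^2).
\end{equation}
This includes the local model $r=0$, the scaling $r\sim\eps$ of \cite{DM}, and the scaling $r\sim\sqrt\eps$ of \cite{DMVY}. The system studied in \cite{JLZ}, which we call the \emph{truncated system}, is \eqref{SOK} with $\eps^{-1}\Q_r(f)$ replaced by
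\begin{equation}\label{trunc}
\eps^{-1}\Q_0(f)+k_0\T_{B_f}f,\qquad B_f=|j_f|^{-1}P_{\Omega[j_f]^\perp}\Delta_xj_f .
\end{equation}
For $k_0=0$ it is \eqref{SOK} with $r=0$.

Fix an integer $s\ge2$ and data such that
\begin{equation}\label{data}
\begin{gathered}
f^{in}\ge0,\qquad f^{in}-M\in H^{s+4}_xH^s_\omega,\qquad j_{f^{in}}(x)\ne0\ \text{ for all }x,\\
v^{in}\in H^{s+4},\qquad\nabla_x\cdot v^{in}=0.
\end{gathered}
\end{equation}
Let $G$ solve $\p_\tau G=\Q_0(G)$, $G(0)=f^{in}$, with $x$ as a parameter. By Lemma \ref{lem:layer}, $G$ converges exponentially to a local equilibrium $\rho^{in}M_{\Omega^{in}}$, and $(\rho^{in},\Omega^{in},v^{in})$ is admissible in Theorem \ref{thm:lwp} with $m=s+4$. Let $(\rho_0,\Omega_0,v_0)$ be the corresponding solution, and set
\begin{equation}\label{h0}
\begin{gathered}
f_0=\rho_0M_{\Omega_0},\qquad f_L(t)=G(t/\eps)-f_0(0),\\
h_0=\p_tf_0+(v_0+\omega)\cdot\nabla_xf_0+\nabla_\omega\cdot(\mathcal F_{v_0}f_0)-k_0\T_{B_{f_0}}f_0 .
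\end{gathered}
\end{equation}
The initial layer $f_L$ is $O(e^{-ct/\eps})$. It vanishes if $f^{in}$ is a local equilibrium.

\begin{theorem}[Hydrodynamic limit]\label{thm:limit}
Let $\kappa>0$ and $k_0\ge0$, and assume \eqref{radius} and \eqref{data}. Let $[0,T]$ be any interval on which the $H^{s+4}$ solution $(\rho_0,\Omega_0,v_0)$ exists. There are $\eps_0,c,C>0$ with the following property. Let $\eps<\eps_0$, $\nabla_x\cdot v^{\eps,in}=0$ and
\[
d_\eps:=\|f^{\eps,in}-f^{in}\|_{H^s_{x,\omega}}+\|v^{\eps,in}-v^{in}\|_{H^s_x}\le c\sqrt\eps .
\]
Then \eqref{SOK} has a unique solution with data $(f^{\eps,in},v^{\eps,in})$ such that $(f^\eps-M,v^\eps)\in C([0,T];H^s)$, $\nabla_xv^\eps\in L^2(0,T;H^s)$ and $\inf|K_rj_{f^\eps}|>0$. It satisfies
\begin{equation}\label{rate}
\sup_{[0,T]}\big(\|f^\eps-f_0-f_L\|_{H^s_{x,\omega}}+\|v^\eps-v_0\|_{H^s_x}\big)\le C(\eps+d_\eps).
\end{equation}
Unless $h_0\equiv0$, the left side is at least $c\eps$.
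\end{theorem}

For $k_0>0$, the theorem concerns the mean-field system and not its truncation. The next result shows that this cannot be avoided.

\begin{theorem}[Ill-posedness of the truncated system]\label{thm:ill}
Let $\kappa,k_0,\eps>0$ and $s\ge4$. There are positive functions $f^{in}$, with $\int f^{in}\d\omega=1$, $j_{f^{in}}=c_1e_3$ and $\|f^{in}-M\|_{H^s_{x,\omega}}$ arbitrarily small, for which the following holds. For no $T>0$ does the truncated system have a solution with data $(f^{in},0)$ such that $(f-M,v)\in L^\infty(0,T;H^s)$ and $\inf|j_f|>0$.
\end{theorem}

\begin{remark}\label{rem:constraint}
Take $f^{in}=\rho^{in}M$ with $\rho^{in}$ nonconstant, and $v^{in}=0$. Then
\[
\int z\,h_0(0)\,\d\omega=\ip{(z-c_1)^2}1\,\p_{x_3}\rho^{in}\not\equiv0 .
\]
So the rate $\eps$ is attained. Moreover, a solution $f$ of the truncated system with these data has $\p_t(j_f-j_{f_0})=-\int\omega h_0\,\d\omega\not\equiv0$ at $t=0$. Hence the constraint $j_f=j_{f_0}$ of \cite{JXZ,JLZ} is not propagated. By Theorem \ref{thm:ill}, the existence statement of \cite[Theorem 1.3]{JLZ} cannot be recovered for $s\ge4$ just by dropping that constraint.
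\end{remark}

Section 2 proves Theorem \ref{thm:lwp}. Section 3 constructs a symmetrizer for the linearized operator. Sections 4 and 5 prove Theorem \ref{thm:limit}, and Section 6 proves Theorem \ref{thm:ill}. The appendices contain some explicit constants and the initial layer.

\medskip
\noindent{\bf Notations.} Sobolev indices are integers. We write $\|\cdot\|$ for the norm of $\ip\cdot\cdot$, and $\iip uw=\int\ip uw\,\d x$. The norm of $H^s_x$ or $H^s_{x,\omega}$ is $\|\cdot\|_s$. Source terms are measured by
\[
\|\mathcal R\|_Y^2=\sum_{|\alpha|\le s}\|\p_x^\alpha\mathcal R\|^2_{L^2_xH_\omega^{s-|\alpha|-1}} .
\]
Thus $\|g\|_Y+\|\nabla_\omega g\|_Y\ls\|g\|_s$. Since $s\ge2$, we also have $\|ag\|_s\ls\|a\|_s\|g\|_s$ for $a=a(x)$. Outside Sections 5 and 6, constants do not depend on $\eps$.

\section{Local Well-posedness of the SOH-NS System}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
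We let $\Omega$ take values in $\R^3$, and put $\hat\rho=\ln\rho$ and $P=I-\Omega\otimes\Omega$. When $|\Omega|=1$, the first two equations of \eqref{SOH} are
\begin{align*}
\p_t\hat\rho+(c_1\Omega+v)\cdot\nabla\hat\rho+c_1P:\nabla\Omega&=0,\\
\p_t\Omega+(c_2\Omega+v)\cdot\nabla\Omega+\kappa^{-1}P\nabla\hat\rho
&=\gamma(\Delta\Omega+|\nabla\Omega|^2\Omega+2\nabla\hat\rho\cdot\nabla\Omega)+P(\tilde\lambda S+A)\Omega,
\end{align*}
and $Q_{\rho M_\Omega}$ is a constant multiple of $e^{\hat\rho}(\Omega\otimes\Omega-\frac13I)$. We solve this system without the constraint.

Let $E=\|\hat\rho\|_m^2+\kappa c_1\|\Omega-e_3\|_m^2+Re\|v\|_m^2$. Since $P$ is symmetric, the left sides are symmetric hyperbolic for these weights. The nonlinear terms multiplied by $\gamma$, and the force in the fluid equation, are bounded in $H^{m-1}$ by a function of $E$. After one integration by parts they are absorbed by the corresponding viscosity. The last term above is at most $C(E)\|\nabla v\|_m$ in $H^m$. Hence
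\[
\ddt E+c\gamma\|\nabla\Omega\|_m^2+c\|\nabla v\|_m^2\le C(E).
\]
The same computation bounds the difference of two solutions in $L^2$. Friedrichs' regularization therefore gives a unique local solution in the stated class.

Finally, $q=|\Omega|^2-1$ solves $\p_tq+(c_2\Omega+v-2\gamma\nabla\hat\rho)\cdot\nabla q=\gamma\Delta q+aq$ with $a$ bounded and $q(0)=0$. So $q=0$.
\end{proof}

\section{A Priori Estimates for the Linearized Operator}

In this section functions depend on $\omega$ only, and $\nabla=\nabla_\omega$. Let $\Pi$ be the orthogonal projection onto $\N=\operatorname{span}\{1,\chi_1,\chi_2\}$, and $\Pi^\perp=I-\Pi$. We always decompose
\[
u=\sigma+\theta\cdot\chi+h,\qquad \theta\cdot\chi=\theta_1\chi_1+\theta_2\chi_2,\qquad h=\Pi^\perp u .
\]
Linearizing the Vicsek equation at $M$ and taking the Fourier transform in $x$ leads to
\[
\B u=\B(\zeta,\mu)u=i(\zeta\cdot\omega)u+\A(h+\mu\,\theta\cdot\chi),\qquad\zeta\in\R^3,\quad\mu\in[0,2].
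\]
Here $\zeta$ stands for $\eps\xi$, and $\mu$ for $1-\hat K(r\xi)$. Define
\[
\mathsf d(u)^2=\|\nabla h\|^2+\mu|\theta|^2+\min(|\zeta|,1)^2\|u\|^2 .
\]

\begin{proposition}\label{prop:sym}
For every $\kappa>0$ there is a measurable family of self-adjoint operators $\Sy=\Sy(\zeta,\mu)$ such that, uniformly in $(\zeta,\mu)$,
\begin{enumerate}
\item[(a)] $c\le\Sy\le C$ and $\|\Sy-I\|\le C/(1+|\zeta|)$;
\item[(b)] $\re\ip{\B u}{\Sy u}\ge c\,\mathsf d(u)^2$;
\item[(c)] $\|\Sy u-\sigma-\theta\cdot\psi\|_{H^1}\le C\,\mathsf d(u)$.
\end{enumerate}
\end{proposition}

\subsection{The key inequality}
Let $\mathcal H_m$ be the space of functions of azimuthal frequency $\pm m$ around $e_3$. These spaces are invariant under $\A$. For $j=1,2$, the function $\psi_j$ is $\chi_j$ times a function of $z$, and $\A\chi_j=(2+\kappa z)\chi_j$. Put
\[
\phi_j=\chi_j-\psi_j,\qquad\delta=\|\nabla\phi_j\|>0 .
\]
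Then $\phi_j\in\mathcal H_1$ is orthogonal to all affine functions of $\omega$. Since $\A\psi_j\in\N$,
\begin{equation}\label{phi1}
\ip{\nabla h}{\nabla\phi_j}=\ip{\nabla h}{\nabla\chi_j}=\kappa\ip h{z\chi_j}\qquad(h\in\N^\perp).
\end{equation}
Taking $h=\phi_j$ and using parity, we get for $V=\tau+\zeta\cdot\omega$
\begin{equation}\label{phi2}
\ip{V\chi_i}{\phi_j}=\kappa^{-1}\delta^2\zeta_3\,\mathbf 1_{i=j}\qquad(i=0,1,2,\ \ j=1,2).
\end{equation}
Let $\Upsilon_j$ be the $\mathcal H_2$ component of $\omega_1\chi_j$. The number $\kappa_\perp=\delta\|\nabla\Upsilon_j\|/\|\Upsilon_j\|^2$ does not depend on $j$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:const}
Let $\Lambda_0=6\kappa/5$. Let $\Lambda=5+\kappa^2/8$ for $\kappa\le6$, and $\Lambda=(3\kappa+1)/2$ for $\kappa\ge6$. If $h\in\N^\perp$ has $\mathcal H_0$ component $h^\circ$, then
\begin{equation}\label{poinc}
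\|\nabla h\|^2\ge\Lambda_0\|h^\circ\|^2+\Lambda\|h-h^\circ\|^2\ge\Lambda_0\|h\|^2 .
\end{equation}
Moreover,
\[
\max(\kappa,\kappa_\perp)\le\tfrac23\Lambda,\qquad\|\omega_1\|\kappa_\perp\le0.31\Lambda,\qquad
\kappa_\perp^2\le0.56\,\Lambda\Lambda_0,\qquad\delta^2\le\min\big(\tfrac{\Lambda_0}{12},\tfrac13\big).
\]
\end{lemma}

\begin{lemma}\label{lem:key}
Let $j\in\{1,2\}$, and let $V=\tau+\zeta\cdot\omega$ be real, with $\zeta\neq0$ and $\zeta_2=0$. There are no $\sigma\in\R$, $p\in[0,1]$ and real $g,k\in H^1\cap\N^\perp$ such that
\begin{gather}
V(\sigma+\chi_j+g)=-\A k,\label{key1}\\
\|\nabla(g+\tfrac p2\phi_j)\|\le\tfrac p2\delta,\qquad\|\nabla k\|^2\le-(1-p)\ip k{V\phi_j}.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose they exist, and drop the index $j$. We may multiply $(V,k)$ by any nonzero real number. So assume
\[
\zeta_3=\kappa x,\qquad|\zeta_1|=\kappa_\perp y,\qquad x,y\ge0,\qquad x^2+y^2=1 .
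\]
Then $|\zeta|\le\frac23\Lambda$. Put $t=\tau/\Lambda$.

Let $W$ be the supremum of $\ip{Vh}{h'}$ over real $h,h'\in\N^\perp$ with $h^\circ=0$ and $\|\nabla h\|=\|\nabla h'\|=1$. Only the term $\zeta_1\omega_1$ couples $h$ to $h'^\circ$, and $\|\omega_1h'^\circ\|^2\le\frac12\|h'^\circ\|^2$. Hence \eqref{poinc} and the Cauchy-Schwarz inequality give
\begin{equation}\label{W}
W^2\le\frac{\|V\|_\infty^2}{\Lambda^2}+\frac{\zeta_1^2}{2\Lambda\Lambda_0}\le\big(|t|+\tfrac23\big)^2+0.28y^2 .
\end{equation}
Define $\Phi\in\N^\perp$ by $\ip{\nabla\Phi}{\nabla h'}=\ip{V\phi}{h'}$ for all $h'\in\N^\perp$. Then $\|\nabla\Phi\|\le\delta W$. Completing the square in \eqref{key2} gives
\begin{equation}\label{ball}
\|\nabla(k+\tfrac{1-p}2\Phi)\|\le\tfrac{1-p}2\delta W .
\end{equation}
In particular $\|\nabla k\|\le(1-p)\delta W$. Also $\|\nabla g\|\le p\delta$.

\emph{Step 1. The range of $t$.} Pair \eqref{key1} with $m=\sigma+\chi$. By \eqref{phi1},
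\[
\ip{Vm}m=-\ip{\nabla k}{\nabla\phi}-\ip g{(\zeta\cdot\omega)m}.
\]
Since $\|m\|\ge1$ and $\Lambda\ge5$, Lemma \ref{lem:const} yields
\[
\frac{|\ip{Vm}m|}{\Lambda\|m\|^2}\le\max\Big(\frac{\delta^2W}\Lambda,\frac{\delta|\zeta|}{\Lambda\sqrt{\Lambda_0}}\Big)\le\max\Big(\frac W{15},\frac15\Big).
\]
Thus $|t|\le\frac23+\max(\frac W{15},\frac15)$. With \eqref{W} this forces $W<3$, so the last maximum is $\frac15$. Since $\ip z1$ and $\ip{z\chi}\chi$ are positive, $\ip{(\zeta\cdot\omega)m}m\ge-\|\omega_1\||\zeta_1|\|m\|^2$. Therefore
\begin{equation}\label{trange}
-\tfrac{13}{15}\le t\le0.31y+0.2 .
\end{equation}

\emph{Step 2. A lower bound.} Let $\Xi=x\phi/\delta\pm y\Upsilon/\|\nabla\Upsilon\|$, with the sign of $\zeta_1$. Then $\Xi\in\N^\perp$, $\Xi^\circ=0$, $\|\nabla\Xi\|=1$ and $\ip V\Xi=0$. By \eqref{phi2} and the definition of $\kappa_\perp$, we have $\ip{V\chi}\Xi=\delta$. Pair \eqref{key1} with $\Xi$, and use \eqref{key2} and \eqref{ball}:
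\[
\delta=-\ip{\nabla k}{\nabla\Xi}-\ip g{V\Xi}\le\big(\tfrac{1-p}2+\tfrac p2\big)\big(\ip{V\phi}\Xi+\delta W\big).
\]
We have $\tau+\zeta_3z\le\tau+\zeta_3$, and the $\mathcal H_2$ component of $\omega_1\phi$ has norm at most $\frac12\|\phi\|$. So \eqref{poinc} gives $\delta^{-1}\ip{V\phi}\Xi\le x(\tau+\zeta_3)_+/\Lambda+y|\zeta_1|/(2\Lambda)$. Consequently
\begin{equation}\label{two}
2\le x\big(t+\tfrac23x\big)_++\tfrac13y^2+\sqrt{\big(|t|+\tfrac23\big)^2+0.28y^2}.
\end{equation}

\emph{Step 3. Contradiction.} If $t\le-\frac23x$, then by \eqref{trange} the right side of \eqref{two} is at most $\frac13+\sqrt{(23/15)^2+0.28}<1.96$.

If $-\frac23x\le t\le0$, it is at most $(\frac23-|t|)+\frac13+(|t|+\frac23+0.21)<1.88$.

For $t\ge0$ it increases with $t$, so we may take $t=0.31y+0.2$. The square root is then at most $t+\frac23+\frac16y^2$. Using $x\le1-y^2/2$, we bound the right side by
\[
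\tfrac43-\tfrac16y^2+(2-\tfrac12y^2)(0.31y+0.2)=\tfrac{26}{15}+0.62y-\tfrac4{15}y^2-0.155y^3 .
\]
This polynomial is concave on $[0,1]$. At $y=0.7$ its value is below $1.984$ and its slope lies in $(0,0.02)$. So it stays below $1.99$. In all three cases \eqref{two} fails.
\end{proof}

\subsection{Spectral stability}

\begin{lemma}\label{lem:spec}
For $\zeta\ne0$ and $\mu\in[0,2]$, the spectrum of $\B(\zeta,\mu)$ lies in the open right half-plane.
\end{lemma}

\begin{proof}
The operator $\B-\A$ is bounded and depends continuously on $(\zeta,\mu)$. So the spectrum is discrete, and its part in the left half-plane is locally uniformly bounded. The parameter set is connected, and $\B(\zeta,1)=i\zeta\cdot\omega+\A$ is accretive. It therefore suffices to exclude imaginary eigenvalues.

Suppose that $u\ne0$ and $iVu+\A(h+\mu\theta\cdot\chi)=0$, with $V=\tau+\zeta\cdot\omega$ real. After a rotation, $\zeta_2=0$, and we may take $u$ even or odd in $\omega_2$. If $\theta=0$, pairing with $u$ gives $h=0$, and then $u=0$. So we can normalize $u=\sigma+\chi_j+h$.

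Write $h=g+ik$ with $g,k$ real, and set $g'=g+\mu\phi_j$. The imaginary part of the equation is \eqref{key1}, with $\re\sigma$ in place of $\sigma$. The real part is $\A g'+\mu c_*\chi_j=V(\im\sigma+k)$. Pairing it with $\phi_j$ gives
\[
Z:=-\ip{\nabla g'}{\nabla\phi_j}=-\ip k{V\phi_j}.
\]
Pairing the full equation with $u$ and taking real parts gives
\begin{equation}\label{ener}
\|\nabla g'\|^2+\|\nabla k\|^2+\mu c_*=(1-\mu)Z .
\end{equation}
If $\mu\in[1,2]$, this implies $c_*\le\delta^2/4$. That is impossible, because $c_*=\|\nabla\chi_j\|^2-\delta^2\ge2-\delta^2$ and $\delta^2\le\frac13$.

If $\mu<1$, then by \eqref{ener} there is $p\in[\mu,1]$ with $\|\nabla g'\|^2\le(p-\mu)Z$ and $\|\nabla k\|^2\le(1-p)Z$. The first inequality says that $\|\nabla(g'+\frac{p-\mu}2\phi_j)\|\le\frac{p-\mu}2\delta$. Hence $\|\nabla(g+\frac p2\phi_j)\|\le\frac p2\delta$. Thus \eqref{key2} holds, contrary to Lemma \ref{lem:key}.
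\end{proof}

For small $\zeta$ we also need the sign of the Chapman-Enskog diffusion, which was computed formally in \cite{DY}. For $0\le i,j\le2$, define $\mathsf A_{ij}$, $q_i\in\N^\perp$ and $\mathsf D_{ij}$ by
\[
\mathsf A_{ij}=\ip{(\zeta\cdot\omega)\chi_j}{\psi_i},\qquad
\Pi^\perp\A q_i=(\zeta\cdot\omega)\psi_i-\sum_j\mathsf A_{ij}\psi_j,\qquad
\mathsf D_{ij}=\ip{(\zeta\cdot\omega)\chi_j}{q_i}.
\]
The right side of the middle equation lies in $\N^\perp$, so $q_i$ exists by the Lax-Milgram lemma. It is smooth, real and linear in $\zeta$. By \eqref{phi2}, $\mathsf A$ is symmetric.

\begin{lemma}\label{lem:CE}
There are Hermitian matrices $\mathsf K(\zeta)=O(|\zeta|)$ such that $\re\,(\mathsf D+i\mathsf K\mathsf A)a\cdot\bar a\ge c|\zeta|^2|a|^2$ for all $a\in\mathbb C^3$.
\end{lemma}

\begin{proof}
Let $|\zeta|=1$. We claim that the symmetric part of $\mathsf D$ is positive on each eigenspace of $\mathsf A$. Take $\zeta_2=0$. Both matrices are real and preserve parity in $\omega_2$. So it suffices to consider real $a$ with $\mathsf Aa=-\tau a$, for which $m=\sum a_i\chi_i$ equals $1$ or $\sigma+\chi_j$.

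Let $V=\tau+\zeta\cdot\omega$. Then $Vm$ is orthogonal to all the $\psi_i$, so $k=-\A^{-1}(Vm)$ lies in $\N^\perp$. Since $\mathsf A$ is symmetric, $q=\sum a_iq_i$ satisfies $\Pi^\perp\A q=V\sum a_i\psi_i$. Hence
\[
\mathsf Da\cdot a=\ip{Vm}q=-\ip k{V\textstyle\sum a_i\psi_i}.
\]
For $m=1$ this equals $\|\nabla k\|^2>0$. For $m=\sigma+\chi_j$ it equals $\|\nabla k\|^2+\ip k{V\phi_j}$, which is positive by Lemma \ref{lem:key} with $p=0$ and $g=0$. The claim follows.

As in Shizuta and Kawashima \cite{SK}, choose $\mathsf K$ so that $\frac i2[\mathsf K,\mathsf A]$ cancels the blocks of the symmetric part of $\mathsf D$ between distinct eigenspaces of $\mathsf A$. The same $\mathsf K$ works for nearby directions. Compactness and homogeneity finish the proof.
\end{proof}

\subsection{Construction of the symmetrizer}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
A dot denotes the derivative along $\dot u=-\B u$. The left side of (b) is then $-\frac12\ddt\ip{\Sy u}u$.

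\emph{Step 1. Small $\zeta$ and small $\mu$.} Put $a_j=\ip u{\psi_j}-i\ip u{q_j}$, so that $a=(\sigma,\theta)+O(\|h\|)$. By the definition of $q_j$, the terms $\ip{\A h}{q_j}$ cancel in $\dot a_j$, and
\[
\dot a=-(i\mathsf A+\mathsf D)a-\mu c_*(0,\theta)+O(|\zeta|^2\|h\|+\mu|\zeta||\theta|).
\]
Lemma \ref{lem:CE} and the equation for $h$ give
\begin{align*}
-\ddt\big[(I+\mathsf K)a\cdot\bar a\big]&\ge c(|\zeta|^2\|u\|^2+\mu|\theta|^2)-C(|\zeta|+\sqrt\mu)\,\mathsf d(u)^2,\\
-\ddt\|h\|^2&\ge\|\nabla h\|^2-C(|\zeta|^2\|u\|^2+\mu|\theta|^2).
\end{align*}
Define $\ip{\Sy u}u=(I+\mathsf K)a\cdot\bar a+\eta\|h\|^2$. Choose $\eta$ small, and then $\mu_0$ small. Then (a) and (b) hold for $|\zeta|,\mu\le\mu_0$. So does (c), because $\Sy u=\sum_j((I+\mathsf K)a)_j(\psi_j+iq_j)+\eta h$.

\emph{Step 2. Small $\zeta$ and $\mu\ge\mu_0$.} Let $w=u-\sigma$ and $Hw=h+\mu\theta\cdot\chi$. Put
\[
q=\A^{-1}\big(\zeta_3(z-c_1)+\mu^{-1}(\zeta_1\omega_1+\zeta_2\omega_2)\big),\qquad a=\sigma-i\ip uq .
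\]
By parity, $\ip{\zeta\cdot\omega}q\ge c|\zeta|^2$. Since $H\A q=\zeta\cdot\omega-c_1\zeta_3$, we have
\begin{gather*}
\dot a=-\big(ic_1\zeta_3+\ip{\zeta\cdot\omega}q\big)a+O(|\zeta|^2\|w\|),\\
-\tfrac12\ddt\ip{Hw}w=\|\nabla Hw\|^2+O(|\zeta|\|u\|\|w\|).
\end{gather*}
Take $\ip{\Sy u}u=|a|^2+\eta\ip{Hw}w$, first with $\eta$ small and then with $|\zeta|\le\zeta_0$, where $\zeta_0\le\mu_0$ is small. Here $\mathsf d(u)\sim\|w\|_{H^1}+|\zeta||\sigma|$, and (a)--(c) follow.

\emph{Step 3. Large $\zeta$.} From now on $\mathsf d(u)\sim\|u\|_{H^1}$. Uniformly in the parameters, $\re\ip{\B u}u\ge c\|u\|_{H^1}^2-C_0\|\Pi u\|^2$. Let $n=\zeta/|\zeta|$, $U_t=e^{-itn\cdot\omega}$ and
\[
\mathcal G=\int_0^L(1-t/L)\,U_t^*\Pi U_t\,\d t .
\]
The image of $\d\omega$ under $\omega\mapsto n\cdot\omega$ is uniform on $[-1,1]$. Plancherel's theorem therefore gives $\int_\R\|\Pi U_tu\|^2\d t\le C\|u\|^2$. Integrating by parts in $t$,
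\[
2\re\ip{i(n\cdot\omega)u}{\mathcal Gu}=\|\Pi u\|^2-\frac1L\int_0^L\|\Pi U_tu\|^2\d t\ge\|\Pi u\|^2-\frac CL\|u\|^2 .
\]
Also $\|\mathcal Gu\|_{H^1}\le C_L\|u\|$. So $\Sy=I+2C_0|\zeta|^{-1}\mathcal G$ satisfies (a)--(c), if we take first $L$ large and then $|\zeta|\ge\zeta_\infty$ large.

\emph{Step 4. $\zeta_0\le|\zeta|\le\zeta_\infty$.} By Lemma \ref{lem:spec} and compactness, the analytic semigroups $e^{-t\B}$ and $e^{-t\B^*}$ decay exponentially, uniformly in the parameters. They map $L^2$ to $H^1$ with norm at most $Ct^{-1/2}e^{-ct}$. Set
\[
\Sy=2\int_0^\infty e^{-t\B^*}(1+\A)e^{-t\B}\d t=I+\int_0^\infty e^{-t\B^*}(2+2\A-\B-\B^*)e^{-t\B}\d t .
\]
The first formula gives (b). It also gives $\Sy\ge c$, because $\|u\|^2\le C\int_0^\infty\|e^{-t\B}u\|_{H^1}^2\d t$. In the second formula the middle factor is bounded on $L^2$. So $\Sy-I$ is bounded from $L^2$ to $H^1$, which gives (a) and (c).
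\end{proof}

\section{A Priori Estimates Uniformly in $\eps$}

At a given point, in axes for which $\Omega_0=e_3$,
\begin{multline*}
h_0/f_0=(\p_t+(v_0+\omega)\cdot\nabla_x)(\ln\rho_0+\kappa\,\omega\cdot\Omega_0)+\kappa e_3\cdot(\lambda S+A)\omega\\
-\lambda(3+\kappa z)\,\omega\cdot S\omega-\kappa k_0\A(\omega\cdot B_{f_0}).
\end{multline*}
As in \cite{DMVY}, the first two equations of \eqref{SOH} say exactly that this function is orthogonal to $\psi_0,\psi_1,\psi_2$. So there is a unique $f_1$ with $\mathcal L_{\Omega_0}f_1=h_0$ and $\int f_1\d\omega=0$, and it satisfies $P_{\Omega_0^\perp}j_{f_1}=0$. Consequently $\Q_0'(f_0)f_1=h_0$. Set
\[
F=f_0+f_L+\eps f_1,\qquad g=f^\eps-F,\qquad w=v^\eps-v_0,\qquad\beta(t)=1+\eps^{-1}e^{-ct/\eps}.
\]
The function $f_1$ is smooth in $\omega$ and bounded in $H^{s+2}_x$, and $\p_tf_1$ is bounded in $H^s_x$. By Lemma \ref{lem:layer}, if $c$ is small,
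\begin{equation}\label{Fbound}
\|F-f_0\|_{H^{s+2}_xH^s_\omega}\ls\eps\beta,\qquad t\|f_L\|_s\ls\eps^2\beta,\qquad\int_0^T\beta\,\d t\ls1 .
\end{equation}
Compare $F$ with $G(t/\eps)$ for $t\le\sqrt\eps$, and with $f_0$ afterwards. This shows that $|j_G|$, $|j_{f_0}|$, $|j_F|$ and $|K_rj_F|$ all exceed some $2c_0>0$. We modify $\Omega[j]$ for $|j|<c_0$ so that it is smooth on $\R^3$. This does not change \eqref{SOK} as long as $\|g\|_s$ is small.

\begin{lemma}[Uniform estimate]\label{lem:uniform}
There is a functional $E\sim\|g\|_s^2+\|w\|_s^2$ such that, for small $\eps$ and as long as $E\le\eps$,
\begin{equation}\label{gron}
\ddt E\le C\beta\,(E+\eps^2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Lemma \ref{lem:local} provides a local solution, and $E(0)\ls d_\eps^2+\eps^2$. As long as $E\le\eps$, \eqref{gron} and \eqref{Fbound} give $E\le C(d_\eps^2+\eps^2)$. This is at most $\eps/2$ if $c$ and $\eps_0$ are small. So the solution extends to $[0,T]$ and satisfies \eqref{rate}.

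Suppose that the left side of \eqref{rate} is $o(\eps)$ along a sequence. Then $f^\eps-f_0=o(\eps)$ locally uniformly in $t>0$. Hence, in distributions,
\[
\eps^{-1}\Q_r(f^\eps)=\eps^{-1}\Q_r(f_0)+o(1)\to k_0\T_{B_{f_0}}f_0 .
\]
Passing to the limit in \eqref{SOK} gives $h_0=0$.
\end{proof}

The rest of this section proves Lemma \ref{lem:uniform}. The energy identities are justified by mollification in $x$, since $\nabla_xv^\eps\in L^2_tL^\infty_x$.

\subsection{The remainder equation}
The nonlinear part $f\mapsto\T_{\Omega[K_rj_f]}f-\T_{e_3}M$ of $\Q_r$ is a smooth map from $M+H^s$ to $Y$, uniformly in $r$. By \eqref{radius} and \eqref{Fbound}, $K_rj_F-j_F=\eps k_0\Delta_xj_{f_0}+O(\eps^2\beta)$ in $H^s$. So, with errors $O(\eps^2\beta)$ in $Y$,
\begin{gather*}
\Q_r(F)\approx\Q_0(F)+\eps k_0\T_{B_{f_0}}f_0,\qquad\Q_0(F)\approx\Q_0(f_0+f_L)+\eps h_0,\\
\Q_0(f_0+f_L)\approx\Q_0(f_0(0)+f_L)=\eps\p_tf_L .
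\end{gather*}
The last error is $O(t\|f_L\|_s)$. Indeed, it is a mixed second difference, because $\Q_0(f_0(t))=\Q_0(f_0(0))=0$. By \eqref{h0}, the pair $(F,v_0)$ thus solves the kinetic equation up to $O(\eps\beta)$ in $Y$.

Write
\[
(c_1\rho_0)^{-1}K_rj_g=\Theta+\Sigma\,\Omega_0,\qquad\Theta\perp\Omega_0 .
\]
Up to cubic terms, $\Omega[(1+\Sigma)\Omega_0+\Theta]=\Omega_0+\Theta-\Sigma\Theta-\frac12|\Theta|^2\Omega_0$. Expand $\Q_r(F+g)$ to second order in $g$, and replace $(F,K_rj_F)$ by $(f_0,j_{f_0})$ in the coefficients. The error is $O(\|g\|_s^3+\eps\beta\|g\|_s)$. Since $\|g\|_s\ls\sqrt\eps$, we obtain
\begin{equation}\label{rem}
\p_tg+(v^\eps+\omega)\cdot\nabla_xg=\eps^{-1}\big(\mathcal L_{\Omega_0}g+\T_\Theta f_0+\Gamma\big)+\mathcal R_0,
\end{equation}
where
\[
\Gamma=\T_\Theta(g-\Sigma f_0)-\tfrac12|\Theta|^2\T_{\Omega_0}f_0,\qquad
\|\mathcal R_0\|_Y\ls Z:=\beta(\eps+\|g\|_s)+\|w\|_{s+1}.
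\]
The terms $w\cdot\nabla_xF$ and $\nabla_\omega\cdot(\mathcal F_{v^\eps}g+\mathcal F_wF)$ are included in $\mathcal R_0$.

\subsection{Estimates with almost constant coefficients}
Let $\mu=1-K_r$. This is a Fourier multiplier with symbol $\mu(\xi)\in[0,2]$. Fix $\bar R\in SO(3)$ and $\bar v\in\R^3$. We evaluate $\Sy$ and $\mathsf d$ at $(\zeta,\mu)=(\eps\bar R^\top\xi,\mu(\xi))$, and set
\[
\D(u)^2=\sum_{|\alpha|\le s}\int\mathsf d(\widehat{\p_x^\alpha u})^2\,\d\xi .
\]
In particular, $\D(u)$ controls $\|h\|_{H^s_xH^1_\omega}$ and $\|\sqrt\mu\,\theta\|_s$.

\begin{lemma}\label{lem:frozen}
There are $\eta_0>0$ and a quadratic form $\mathcal E(u)\sim\|u\|_s^2$ with the following property. Let $\mathbf b=\mathbf b_0(t,x)+\mathbf b_1(t,x)\omega$ be a real vector field with $\|\mathbf b\|_\infty\le\eta_0$. Suppose that
\begin{equation}\label{frozen}
\p_tu+(\bar v+\bar R\omega+\mathbf b)\cdot\nabla_xu+\eps^{-1}\A(u-K_r\Pi u)=\mathcal R,
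\end{equation}
and that $\ip{\mathcal R}{\psi_j}=\mathsf p_j+\sqrt\mu\,\mathsf q_j$ for $j=0,1,2$, with $\mathsf q_0=0$. Then
\[
\ddt\mathcal E(u)+\frac c\eps\D(u)^2\ls(1+\|\nabla_x\mathbf b\|_s)\|u\|_s^2+\|\mathsf p\|_s\|u\|_s+\eps\|\mathsf q\|_s^2+\eps\|\mathcal R\|_Y^2 .
\]
The constants do not depend on $\bar R$ or $\bar v$.
\end{lemma}

\begin{proof}
\emph{Step 1. Pure spatial derivatives.} Let $\mathcal E_1=\sum_{|\alpha|\le s}\iip{\Sy U}U$, where $U=\p_x^\alpha u$. By (b), the constant-coefficient part of \eqref{frozen} produces the dissipation $c\eps^{-1}\D^2$. By (c),
\[
|\iip{\p_x^\alpha\mathcal R}{\Sy U}|\ls\|\mathsf p\|_s\|u\|_s+(\|\mathsf q\|_s+\|\mathcal R\|_Y)\D .
\]
The commutator $[\p_x^\alpha,\mathbf b\cdot\nabla_x]u$ is $O(\|\nabla_x\mathbf b\|_s\|u\|_s)$ in $L^2$. It remains to prove
\begin{equation}\label{pert}
|\re\iip{\mathbf b\cdot\nabla_xU}{\Sy U}|\ls\|\nabla_x\mathbf b\|_\infty\|U\|_0^2+\eta_0\eps^{-1}\D^2,
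\end{equation}
since the last term is absorbed when $\eta_0$ is small.

Let $m=\sigma_m+\theta_m\cdot\chi$ be the part of $\Pi U$ with frequencies $|\eps\xi|\le1$. Write $\Sy U=U-\theta_m\cdot\phi+X$. Using (c) for $|\zeta|\le1$ and (a) for $|\zeta|\ge1$, we get
\[
\|U-m\|_0+\|X\|_0+\eps\|\nabla_xm\|_0+\eps\|\nabla_xX\|_0\ls\D .
\]
Now split the scalar product in \eqref{pert} as
\[
\iip{\mathbf b\cdot\nabla_xU}U+\iip{\mathbf b\cdot\nabla_x(U-m)}{X-\theta_m\cdot\phi}+\iip{\mathbf b\cdot\nabla_xm}X-\iip{\mathbf b\cdot\nabla_xm}{\theta_m\cdot\phi}.
\]
The first two terms obey \eqref{pert} after an integration by parts, and the third obeys it directly. By \eqref{phi2}, the fourth is a constant times $\int((\mathbf b_1e_3)\cdot\nabla_x\theta_m)\cdot\bar\theta_m\,\d x$. Its real part is $O(\|\nabla_x\mathbf b\|_\infty\|U\|_0^2)$. This proves \eqref{pert}.

\emph{Step 2. Mixed derivatives.} With $\mathbf c=\bar R\omega+\mathbf b$, the function $h=\Pi^\perp u$ satisfies
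\[
\p_th+(\bar v+\mathbf c)\cdot\nabla_xh+\eps^{-1}\A h=[\Pi,\mathbf c\cdot\nabla_x]u+\eps^{-1}\big(\Pi\A h-\Pi^\perp\A(\mu\theta\cdot\chi)\big)+\Pi^\perp\mathcal R .
\]
Let $\mathcal E_2=\sum_{|\alpha|<s}\|\p_x^\alpha h\|^2_{L^2_xH^{s-|\alpha|}_\omega}$, with the angular norms defined by the rotation fields. G{\aa}rding's inequality gives $(\A h,h)_{H^l}\ge c\|h\|_{H^{l+1}}^2-C\|h\|^2$. The first two terms on the right are smooth in $\omega$. In $H^{s-1}_xH^s_\omega$ they are bounded by $C(1+\|\nabla_x\mathbf b\|_s)\|u\|_s$ and $C\eps^{-1}\D$, respectively. The transport commutators contain at most $s$ derivatives of $h$. Hence
\[
\ddt\mathcal E_2\ls\eps^{-1}\D^2+(1+\|\nabla_x\mathbf b\|_s)\|u\|_s^2+\eps\|\mathcal R\|_Y^2 .
\]
We take $\mathcal E=\mathcal E_1+\eta\mathcal E_2$ with $\eta$ small.
\end{proof}

\subsection{Localization and the quadratic term}
Cover the bounded range of $(\Omega_0,v_0)$ by finitely many small patches of $\Sp\times\R^3$, and take a subordinate smooth partition of unity. Fix a patch. Let $\vartheta$ be its cutoff, and let $\tilde\vartheta$ be a cutoff in the patch equal to $1$ on the support of $\vartheta$. Choose a smooth $R(\Omega)\in SO(3)$ on the patch with $Re_3=\Omega$. We evaluate these functions at $(\Omega_0,v_0)$, and put
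\[
u(t,x,\omega)=\vartheta\,(g/f_0)(t,x,R\omega).
\]
The coefficients are bounded in $W^{s+2,\infty}_x$, and their time derivatives in $W^{s,\infty}_x$. So the map $g\mapsto u$ is bounded on $H^s$ and on $Y$. Summing over the patches, $\sum\|u\|_s^2\sim\|g\|_s^2$. From now on $\D^2=\sum\D(u)^2$.

The function $u$ solves \eqref{frozen}, where $(\bar R,\bar v)$ is a value of $(R,v)$ on the patch and
\[
\mathbf b=w+\tilde\vartheta\,(v_0-\bar v+(R-\bar R)\omega).
\]
For small patches and small $\eps$ we have $\|\mathbf b\|_\infty\le\eta_0$. The source $\mathcal R$ has three parts.

\emph{Regular terms.} These are $\mathcal R_0$ and the terms in which $\p_t$ or $\nabla_x$ falls on a coefficient. They are $O(Z)$ in $Y$. We put their moments into $\mathsf p$.

\emph{The commutator with $K_r$.} We have $\theta_j=\mathsf a_j\cdot j_g$, where $\mathsf a_j=\vartheta Re_j/(\|\omega_1\|\rho_0)$. Since $\|\omega_1\|^2=c_1/\kappa$, the term $\mathcal L_{\Omega_0}g+\T_\Theta f_0$ in \eqref{rem} becomes
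\[
-\A(u-K_r\Pi u)+\A\big(([\mathsf a,K_r]j_g)\cdot\chi\big).
\]
For any $\mathsf a\in W^{s+2,\infty}$, Taylor's formula gives, in $H^s$,
\[
[\mathsf a,K_r]j=r\int K(y)\,\big((y\cdot\nabla\mathsf a)j\big)(\cdot-ry)\,\d y+O(r^2\|j\|_s).
\]
Moreover $\int yK=0$, and
\begin{equation}\label{mu}
\int K(y)|e^{-iry\cdot\xi}-1|^2\d y=2\mu(\xi).
\end{equation}
So $|\widehat{yK}(r\xi)|\ls\sqrt{\mu(\xi)}$, and therefore
\begin{equation}\label{comm}
[\mathsf a,K_r]j=\sqrt\mu\;O(r\|j\|_s)+O(r^2\|j\|_s).
\end{equation}
Since $r\ls\sqrt\eps$, this part of the source has $\|\mathsf p\|_s\ls\|g\|_s$ and $\|\mathsf q\|_s+\|\mathcal R\|_Y\ls\eps^{-1/2}\|g\|_s$. Its mean is zero.

\emph{The quadratic term.} Let $\Gamma'$ be the image of $\Gamma$. It has mean zero, and $\|\Gamma'\|_Y\ls\|g\|_s^2$. Put $\Theta'=\tilde\vartheta R^\top\Theta\in e_3^\perp$. By parity under $(\omega_1,\omega_2)\mapsto-(\omega_1,\omega_2)$, neither $|\Theta|^2$ nor $\theta\cdot\chi$ contributes to the moments of $\Gamma'$. Thus
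\[
\ip{\Gamma'}{\psi_j}=\kappa\ip{\sigma-\vartheta\Sigma+h}{\Theta'\cdot\nabla_\omega\psi_j}\qquad(j=1,2).
\]
By \eqref{comm}, $\vartheta\Sigma=K_r\ip uz/c_1+O(r\|g\|_s)=K_r\sigma+O(\D+r\|g\|_s)$. Hence, in $H^s$,
\begin{equation}\label{quad}
\ip{\Gamma'}{\psi_j}=\mathrm{const}\cdot\Theta_j'\,\mu\sigma+O\big(\|g\|_s(\D+r\|g\|_s)\big).
\end{equation}
The dissipation does not control $\mu\sigma$, so we move $\mu$ outside:
\[
\Theta'\mu\sigma=\mu(\Theta'\sigma)+\int K(y)\big(\Theta'(\cdot-ry)-\Theta'\big)\sigma(\cdot-ry)\,\d y .
\]
By \eqref{mu}, the integral is $O(\|\sqrt\mu\,\Theta'\|_s\|g\|_s)$. Now $\Theta'$ is a linear combination, with coefficients in $W^{s+2,\infty}$, of the functions $\mathsf aK_rj_g=K_r\theta+O(r\|g\|_s)$ of all the patches. Using \eqref{mu} again, $\|\sqrt\mu\,\Theta'\|_s\ls\D+r\|g\|_s$. So the integral joins the error in \eqref{quad}, and $\mu(\Theta'\sigma)$ goes into $\sqrt\mu\,\mathsf q$.

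Recall the factor $\eps^{-1}$ in \eqref{rem}, and that $r,\|g\|_s\ls\sqrt\eps$. Adding the three parts gives
\begin{equation}\label{source}
\|\mathsf p\|_s\ls Z+\eps^{-1/2}\D,\qquad\|\mathsf q\|_s+\|\mathcal R\|_Y\ls Z+\eps^{-1/2}\|g\|_s .
\end{equation}

\subsection{Closing the estimates}
Sum Lemma \ref{lem:frozen} over the patches. By \eqref{source}, $\eps\beta\le2$ and Young's inequality,
\[
\ddt\sum\mathcal E(u)\ls\beta(\|g\|_s^2+\eps^2)+\|w\|_{s+1}\|g\|_s+\eps\|w\|_{s+1}^2 .
\]
The velocity remainder solves
\[
Re\,(\p_tw+v^\eps\cdot\nabla_xw+w\cdot\nabla_xv_0)+\nabla_xp'-\Delta_xw=-b\nabla_x\cdot(Q_g+Q_{F-f_0}).
\]
We integrate the term $Q_g$ by parts, and bound $\nabla_x\cdot Q_{F-f_0}$ in $H^s$ by \eqref{Fbound}. This gives
\[
Re\,\ddt\|w\|_s^2+\|\nabla_xw\|_s^2\ls\|w\|_s^2+\|g\|_s^2+\eps\beta\|w\|_s .
\]
Adding the two estimates yields \eqref{gron} for $E=\sum\mathcal E(u)+Re\|w\|_s^2$. Lemma \ref{lem:uniform} is proved. \qed

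\section{Local Existence for Fixed $\eps$}

\begin{lemma}\label{lem:local}
Fix $\eps>0$, $r\ge0$ and $s\ge2$, and smooth $\Omega[j]$ near $j=0$ as above. For data with $(f-M,v)\in H^s$ and $\nabla_x\cdot v=0$, system \eqref{SOK} has a unique local solution with $(f-M,v)\in C_tH^s$ and $\nabla_xv\in L^2_tH^s$. Its lifespan is bounded below in terms of the norm of the data.
\end{lemma}

\begin{proof}
Given $(f_n,v_n)$, let $f_{n+1}$ solve the linear kinetic equation with coefficients $v_n$ and $\Omega[K_rj_{f_n}]$. It can be constructed by vanishing viscosity in $x$. Let $v_{n+1}$ solve the Stokes system with force $-\nabla_x\cdot(Re\,v_n\otimes v_n+bQ_{f_n})$. If $\|f_n-M\|_s+\|v_n\|_s\le A$ on $[0,T]$, with $T\le1$, then
\begin{gather*}
\sup_{[0,T]}\|v_{n+1}\|_s^2+\int_0^T\|\nabla_xv_{n+1}\|_s^2\,\d t\le C\|v(0)\|_s^2+C(A)T,\\
\ddt\|f_{n+1}-M\|_s^2+c\|\nabla_\omega(f_{n+1}-M)\|_s^2\le\big(C(A)+C\|\nabla_xv_n\|_s^2\big)\big(1+\|f_{n+1}-M\|_s^2\big).
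\end{gather*}
Choose first the bound for $v_n$, then $A$, then $T$. The iterates are then bounded.

Let $a_n$ be the norm of $f_n-f_{n-1}$ in $L^\infty_tL^2$, and $b_n$ the norm of $v_n-v_{n-1}$ in $L^\infty_tL^2\cap L^2_tH^1$. The $L^2$ estimates give $a_{n+1}\le C(\sqrt Ta_n+b_n)$ and $b_{n+1}\le C\sqrt T(a_n+b_n)$. So $a_n+T^{-1/4}b_n$ decreases geometrically for small $T$. This gives existence and uniqueness. Continuity in $H^s$ follows from weak continuity and the energy identity.
\end{proof}

\section{Ill-posedness of the Truncated System}

We prove Theorem \ref{thm:ill}. The mechanism is a Penrose instability, as for singular Vlasov equations \cite{HN,B} and active Brownian particles \cite{CEG}. Here it occurs arbitrarily close to equilibrium. We turn it into nonexistence by a wave-packet argument in the spirit of the Lax-Mizohata theorem \cite{M}.

\emph{Step 1. An unstable profile.} Let $M^\eta=M-\eta\omega_1z$, with $\eta>0$ small. It has the mass and the current of $M$. We claim that there are $n=(1,0,\nu)$ and $c\in\mathbb C$ with $\im c>0$ such that
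\begin{equation}\label{penrose}
l(\omega)=\frac{\omega_1}{n\cdot\omega-c}\qquad\text{satisfies}\qquad P_{e_3^\perp}\int M^\eta\,\nabla_\omega l\,\d\omega=0 .
\end{equation}
The $e_2$ component vanishes by parity. The $e_1$ component is $\int\varphi l\,\d\omega$, where
\[
\varphi=-\nabla_\omega\cdot(M^\eta P_{\omega^\perp}e_1)=(2+\kappa z)\omega_1M+\eta(1-4\omega_1^2)z .
\]
Put $c=\nu c'$. Since $\int\varphi\,\d\omega=0$, we have, as $\nu\downarrow0$,
\[
\frac1\nu\int\varphi l\,\d\omega=\int\frac{\varphi\,(c'-z)}{\omega_1+\nu z-\nu c'}\,\d\omega\longrightarrow c'I_0-I_1,\qquad I_k=\int\frac{\varphi z^k}{\omega_1-i0}\,\d\omega .
\]
The convergence is locally uniform in $\im c'>0$, as one sees by rotating $n/|n|$ to $e_1$ and using Plemelj's formula. That formula also gives $I_0=2+\kappa c_1>0$ and $\im I_1=\pi^2\eta>0$. So the limit has a zero in the upper half-plane, and Hurwitz's theorem proves \eqref{penrose}.

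Since $l$ is not affine, there is a smooth real $H(\omega)$ with zero mass, zero current and $\int Hl\,\d\omega\ne0$. Fix a real $\vartheta\in C_c^\infty(\R^3)$ with $\vartheta(0)=1$. We use the data
\[
f^{in}=M+\vartheta(x)(M^\eta-M)+\varsigma(x)H,\qquad\varsigma\in H^s\text{ small},\quad\varsigma(0)=0 .
\]
Suppose that there is a solution as in the theorem. Write $j=j_f$ and $\Omega=\Omega[j]$.

\emph{Step 2. Parabolic regularity.} By the equations, $v$ and all moments of $f-M$ against smooth functions are Lipschitz in $t$ with values in $H^{s-2}\subset L^\infty$. They are also Lipschitz in $x$. In particular, $|v|+|\Omega-e_3|\ls t$.

We have $B_f=\Delta\Omega+|\nabla\Omega|^2\Omega+2\nabla\ln|j|\cdot\nabla\Omega$. The equation for $j$ therefore gives
\[
\p_t\Omega-\mathsf G\Delta\Omega\in L^\infty_tH^{s-1},\qquad
\mathsf G=\frac{\kappa k_0}{|j|}P_{\Omega^\perp}\Big(\int fP_{\omega^\perp}\d\omega\Big)P_{\Omega^\perp}+\Omega\otimes\Omega .
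\]
After decreasing $T$, the symmetric matrix $\mathsf G$ is uniformly positive. Likewise $Re\,\p_tv-\Delta v\in L^\infty_tH^{s-1}$. Both $\Omega-e_3$ and $v$ vanish initially. So the $H^s$ energy estimates give
\begin{equation}\label{Xi}
\int_0^t\Xi\,\d t'\ls t,\qquad\text{where }\ \Xi=1+\|\nabla\Omega\|_s+\|\nabla v\|_s .
\end{equation}

\emph{Step 3. A necessary condition on the data.} The moment $m=\int l(f-M)\,\d\omega$ satisfies
\begin{equation}\label{moment}
\p_tm+\nabla_x\cdot\int\omega l(f-M)\,\d\omega=-v\cdot\nabla_xm+X\cdot B_f+O_{H^s}(\Xi),
\end{equation}
where $X=\kappa k_0P_{\Omega^\perp}\int f\nabla_\omega l\,\d\omega$. By \eqref{penrose}, $|X|\ls t+|x|$. For $N\ge1$ set
\[
\Psi_N=N^{3/4}\vartheta(\sqrt Nx)e^{-iNn\cdot x},\qquad y(t)=\int\p_1^sm\;\Psi_N\,\d x .
\]
Then $\|\Psi_N\|_{L^2}$ is constant, $\|\Psi_N\|_{H^{-1}}\ls N^{-1}$, and $\nabla\Psi_N=-iNn\Psi_N+O_{L^2}(\sqrt N)$.

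For a product $aa'$, we have $\p_1^s(aa')=\p_1(a\,\p_1^{s-1}a')+O_{L^2}(\|\nabla a\|_{s-1}\|a'\|_{s-1})$. Apply this with $a=v$ and with $a=X$. Both are $O(t+N^{-1/2})$ on the support of $\Psi_N$. So the right side of \eqref{moment} contributes $O((\sqrt N+Nt)\Xi)$ to $y'$.

Since $(n\cdot\omega)l=cl+\omega_1$, the flux term contributes
\[
-iNc\,y-iN\int\p_1^sj_1\,\Psi_N\,\d x+O(\sqrt N).
\]
Here $\p_1^sj_1=\Omega_1\p_1^s|j|+O_{H^1}(\Xi)$ and $|\Omega_1|\ls t$. Altogether,
\[
y'=-iNc\,y+O\big((\sqrt N+Nt)\Xi\big).
\]
Now $\re(-iNc)=N\im c>0$, while $y(T)$ is bounded uniformly in $N$. Integrating backwards from $T$ and using \eqref{Xi}, we get $|y(0)|\ls N^{-1/2}$. Therefore
\begin{equation}\label{nec}
\sup_{N\ge1}\sqrt N\,\Big|\int\p_1^s\varsigma\;\Psi_N\,\d x\Big|<\infty .
\end{equation}

The norms of these functionals on $H^s$ grow like $\sqrt N$. By the Banach-Steinhaus theorem, \eqref{nec} fails for some real $\varsigma\in H^s$. It still fails after we subtract $\varsigma(0)\vartheta$ and multiply by a small constant. For such data there is no solution. \qed

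\section{Conclusions}

The formal limits of \cite{DM,DMVY} hold in $\R^3$ at every noise level, for general smooth data, with the sharp rate $\eps$. The model without fluid is the case $b=0$, $v^{\eps,in}=v^{in}=0$. In the viscous scaling, the interaction kernel can be expanded on the macroscopic solution but not in the kinetic equation itself.

We leave two questions open. The first is whether the small constant in the condition $d_\eps\le c\sqrt\eps$, which concerns only the perturbations of the smooth data, can be removed. The second is whether the truncated system has the same limit for analytic data.

\appendix

\section{Proof of Lemma \ref{lem:const}}

Let $\nu_m$ be the probability measure on $[-1,1]$ proportional to $(1-z^2)^me^{\kappa z}\d z$. On functions $(\omega_1\pm i\omega_2)^mp(z)$, the operator $\A$ acts on $p$ as
\[
\A_m=J_m+m(m+1)+m\kappa z,\qquad J_m=-(1-z^2)\p_z^2+\big(2(m+1)z-\kappa(1-z^2)\big)\p_z .
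\]
The operator $J_m$ is self-adjoint in $L^2(\nu_m)$, and $\p_zJ_m=(J_{m+1}+2m+2+2\kappa z)\p_z$. So the spectral gap of $J_m$ is at least the bottom of the spectrum of $J_{m+1}+2m+2+2\kappa z$. We also use Barta's inequality: $J_m+U\ge\inf(J_mq/q+U)$ for every potential $U$ and every smooth $q>0$.

\emph{Step 1. Poincar\'e inequalities.} For $0<\beta<1$ take $q=X^2$, where $X=(1+\beta z)^{-1}$. Then
\[
\frac{\A_2q}q=\frac{2\kappa}\beta+(1-\beta^2)\Big(6X^2-\frac{2\kappa}\beta X\Big)\ge\frac{2\kappa}\beta-\frac{\kappa^2(1-\beta^2)}{6\beta^2}.
\]
Choose $\beta=\kappa/6$ if $\kappa<6$, and let $\beta\to1$ otherwise. This gives $\A_2\ge\Lambda_2$, with $\Lambda_2=6+\kappa^2/6$ and $\Lambda_2=2\kappa$, respectively. The same bound holds on $\mathcal H_m$ for all $m\ge2$, since the Dirichlet form increases with the azimuthal frequency. Note that $\Lambda=\frac34\Lambda_2+\frac12\le\Lambda_2$.

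On $\mathcal H_1\cap\N^\perp$ we have $\int p\,\d\nu_1=0$, so $J_1+2\ge\Lambda_2$ there. The choice $q=e^{-\kappa z}$ gives $J_1+4\kappa z\ge0$. Hence, on this space,
\[
\A_1=\tfrac34(J_1+2)+\tfrac14(J_1+4\kappa z)+\tfrac12\ge\Lambda .
\]

For $\mathcal H_0$, take $q=e^{(\alpha z^2-\kappa z)/2}$, where $\alpha>0$ and $\alpha^2+5\alpha=\kappa^2/4$. Then
\[
J_1q/q+2+2\kappa z=2+4\alpha+\alpha^2(1-z^2)^2\ge2\sqrt{25+\kappa^2}-8\ge\tfrac65\kappa .
\]
Since $\Lambda\ge\frac32\kappa\ge\Lambda_0$, this proves \eqref{poinc} and $\kappa\le\frac23\Lambda$.

\emph{Step 2. Moments.} Let $r_m=\int z\,\d\nu_m>0$ and $\ell_m=\kappa/r_m$. Integration by parts gives
\[
\int(1-z^2)\,\d\nu_m=\frac{2(m+1)}{\ell_m},\qquad\ell_m=2m+3+\kappa r_{m+1}.
\]
Put $\ell=\ell_1>5$. The variance of $\nu_1$ is $\d r_1/\d\kappa=y/\ell^2$, where $y=\ell^2-4\ell-\kappa^2$. Hence
\[
\kappa\frac{\d\ell}{\d\kappa}=\ell-y,\qquad\kappa\frac{\d y}{\d\kappa}=4\ell-(2\ell-6)y .
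\]
The last expression is negative when $y\ge5$, and $y\to5$ as $\kappa\to0$. So $y\le5$. This is a case of Amos' bounds for ratios of Bessel functions \cite{A}. It follows that
\[
\frac y{\ell^2}\le\frac y{y+20+\kappa^2}\le\frac5{25+\kappa^2}\le\frac1{2\kappa},\qquad\|\omega_1\|^{-2}=\ell_0=\ell-1-\frac y\ell\ge\ell-2 .
\]

\emph{Step 3. The constants.} By \eqref{phi1}, $\delta^2=\kappa\ip{\phi_j}{(z-r_1)\chi_j}$. So \eqref{poinc} gives
\[
\delta^2\le\frac{\kappa^2y}{\ell^2\Lambda}\le\frac\kappa{2\Lambda}\le\min\Big(\frac{\Lambda_0}{12},\frac13\Big).
\]
Next, $\|\Upsilon_j\|^2=\frac14\int(1-z^2)\,\d\nu_1=1/\ell$, and $\|\nabla\Upsilon_j\|^2/\|\Upsilon_j\|^2=6+2\kappa r_2=2\ell-4$. Therefore
\[
\kappa_\perp^2=2\ell(\ell-2)\delta^2\le\frac{10\kappa^2}\Lambda\Big(1-\frac2\ell\Big),\qquad\|\omega_1\|^2\kappa_\perp^2\le2\ell\delta^2\le\frac{2\kappa^2}\Lambda .
\]

Let $\kappa\le6$. Then $\ell\le2+\sqrt{45}<9$, so $1-2/\ell\le7/9$. Also $\kappa^2/\Lambda^3\le0.0475$ and $\kappa/\Lambda^2\le0.083$; the maxima are at $\kappa^2=20$ and $\kappa^2=40/3$. For $\kappa\ge6$ both quotients decrease, so they are at most $0.042$ and $0.067$. In both cases,
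\[
\frac{\kappa_\perp^2}{\Lambda^2}\le0.42<\frac49,\qquad
\frac{\kappa_\perp^2}{\Lambda\Lambda_0}\le\frac{25}3\cdot0.067<0.56,\qquad
\frac{\|\omega_1\|^2\kappa_\perp^2}{\Lambda^2}\le0.095<0.31^2 .
\]
This completes the proof. \qed

\section{The Initial Layer}

Exponential relaxation for the homogeneous equation was proved by Figalli, Kang and Morales \cite{FKM}. We also need smooth dependence on the data, so we include a proof.

\begin{lemma}\label{lem:layer}
Under \eqref{data}, $G$ exists for all $\tau\ge0$, and $\inf|j_G|>0$. There is a pair $(\rho^{in},\Omega^{in})$ with $(\ln\rho^{in},\Omega^{in}-e_3)\in H^{s+4}$ such that
\[
\|G(\tau)-\rho^{in}M_{\Omega^{in}}\|_{H^{s+4}_xH^s_\omega}\le Ce^{-c\tau}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_\tau$ be the flow of $\p_\tau G=\Q_0(G)$ on $X=H^s(\Sp)$. We allow complex $G$, with $\Omega=j/\sqrt{j\cdot j}$. The flow is then holomorphic in the data, near any real trajectory segment on which $j\ne0$. The mass $\rho$ is conserved. The function $H=G-\rho M_\Omega$ has zero mass, $j_H\in\mathbb C\Omega$, and
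\[
\p_\tau H=\mathcal L_\Omega H-\kappa\rho\,(\omega\cdot\dot\Omega)M_\Omega,\qquad\Omega\cdot\dot\Omega=0 .
\]

\emph{Step 1. Near a real equilibrium $\rho_*M_{\Omega_*}$.} Here $|\dot\Omega|\ls\|H\|_{L^2}$. Pair the equation with $\bar H/M_{\Omega_*}$, and note that $|\dot\Omega\cdot\overline{j_H}|\ls|\Omega-\Omega_*|\|H\|_{L^2}^2$. The Poincar\'e inequality gives
\[
\frac{\d}{\d\tau}\int\frac{|H|^2}{M_{\Omega_*}}\,\d\omega\le-(c-C|\Omega-\Omega_*|)\|H\|_{H^1}^2 .
\]
G{\aa}rding's inequality gives $\frac{\d}{\d\tau}\|H\|_X^2\le-\|H\|_X^2+C\|H\|_{L^2}^2$. So, for data in a small complex neighborhood, $H$ and $\dot\Omega$ decay exponentially and $\Omega$ stays close to $\Omega_*$. Thus $\Phi_\tau$ converges there to a limit $\Phi_\infty$, uniformly and exponentially.

\emph{Step 2. Nonnegative data with $j\neq0$.} We have
\[
\frac{\d}{\d\tau}|j|=-2|j|+\kappa\int(1-(\omega\cdot\Omega)^2)G\,\d\omega\ge-2|j|,
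\]
so the solution is global. Since $\dot\Omega\cdot j=0$,
\[
\frac{\d}{\d\tau}\int G\ln\frac G{\rho M_\Omega}\,\d\omega=-\int G\Big|\nabla_\omega\ln\frac G{M_\Omega}\Big|^2\d\omega .
\]
The measures $M_\Omega\d\omega$ satisfy a logarithmic Sobolev inequality with a constant independent of $\Omega$. By Pinsker's inequality, $H\to0$ in $L^1$. The drift is bounded together with all its $\omega$-derivatives, so $G$ is bounded in $H^{s+1}$ for $\tau\ge1$. Hence $H\to0$ in $X$, and the trajectory enters one of the neighborhoods of Step 1.

\emph{Step 3. Dependence on $x$.} The set $\{f^{in}(x,\cdot):x\in\R^3\}\cup\{M\}$ is compact in $X$. By Steps 1 and 2, on a complex neighborhood of it $|j|$ stays bounded below and $\|\Phi_\tau-\Phi_\infty\|_X\le Ce^{-c\tau}$. Cauchy's estimates give the same decay for all derivatives of $\Phi_\tau-\Phi_\infty$. Since $\Phi_\tau(M)=M$, the chain rule in $H^{s+4}_x(X)$ gives the lemma, with $\rho^{in}M_{\Omega^{in}}=\Phi_\infty(f^{in})$.
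\end{proof}

\end{document}
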